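\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bo}{\boldsymbol{\omega}}
\DeclareMathOperator{\disc}{disc}

\title{Discrete projective minimal surfaces\\ and coaxial paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of McCarthy and Schief that the lattice Lie quadrics of a discrete asymptotic net admit an envelope if and only if the net is a discrete projective minimal surface or a discrete Q surface. When the plane of a vertex star is sent to infinity, the four adjacent quadrics become paraboloids with a common axis. Projective minimality then says that the alternating sum of their heights on this axis vanishes. The closing condition for envelopes and the equivalence of the two discrete Euler-Lagrange equations can both be read off from this normal form. No use is made of the discrete Gauss-Mainardi-Codazzi equations or of a special gauge.
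\end{abstract}

\section{Introduction}

Projective minimal surfaces occupy a distinguished place in classical projective differential geometry. They are defined by a variational principle, but they can also be recognised from the envelopes of their Lie quadrics. The asymptotic lines on a surface correspond to those on one of the additional envelopes precisely when the surface is projective minimal or is a so-called Q surface \cite{Bol,Sasaki}.

In discrete differential geometry, asymptotic lines are modelled by nets with planar stars \cite{BS}. Huhnen-Venedey and R\"orig \cite{HR} showed that quadrics may be passed through the quadrilaterals of such a net so that neighbours touch along their common edge. McCarthy and Schief \cite{MS17,MS} interpreted these as lattice Lie quadrics and established a discrete version of the classical theorem. It consists of a local statement on the closing of an envelope around a vertex \cite[Theorem 4.5]{MS} and a global characterisation of the nets which have envelopes \cite[Theorem 7.1 and Corollary 7.5]{MS}.

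The proof in \cite{MS} composes four fractional linear maps and their shifts in a special gauge, by a calculation which is not reproduced there. It also requires an identity extracted from the discrete Gauss-Mainardi-Codazzi equations and a separate discussion of each way in which the maps can fail to be defined. A more economical approach is provided by the canonical frame of Schief and Szereszewski \cite{SS}. There, minimality appears as the compatibility condition of two linear $2\times2$ systems related to the envelopes. One still has to construct the frame, derive its nonlinear Gauss-Mainardi-Codazzi equations and verify the compatibility modulo these.

Here, we look at all four quadrics around a vertex in a single affine chart, in which their common tangent plane is at infinity. Completing two squares turns them into coaxial paraboloids. If $d,d_1,d_2,d_{12}$ are their heights on the axis then every form of the minimality condition reduces to
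\[
  d-d_1-d_2+d_{12}=0.
\]
Moreover, the tangency condition between neighbouring quadrics can be written without denominators, so that the necessity of this equation follows from one substitution, degenerate cases included.

The definitions, the statements to be proved and the observation that the tangency condition maps generators to generators are due to \cite{MS17,MS}. Smoothly joined paraboloids are familiar from discrete affine minimal surfaces \cite{CAL,KP}, and pairs of lattice Lie quadrics have been studied in affine coordinates in \cite{VC}. In those works, the vertices of the net are finite points. Comparing the differences of polynomial pieces around a vertex is a standard device in the theory of bivariate splines. The contribution of this paper is the normal form and the proof based on it.

In the following, we first derive the normal form and express the invariants of \cite{MS} in terms of it. We then prove the local statement (Theorem \ref{thm:closing}) and the global one (Theorem \ref{thm:main} and Corollary \ref{cor:pmq}). No result of the papers cited above is used in the proofs.

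\section{Lattice Lie quadrics}

\subsection{Discrete asymptotic nets}

Let $\br:\mathbb{Z}^2\to\mathbb{R}^4$ represent a discrete asymptotic net $\Sigma$ in real projective space $\mathbb{P}^3$, so that each vertex is coplanar with its four neighbours. Subscripts indicate unit shifts of the lattice variables $n_1,n_2$, and edges are regarded as complete lines. As in \cite{MS}, the quadrilaterals are non-planar and no three consecutive vertices of a coordinate polygon are collinear. Thus,
\begin{equation}\label{frame}
\begin{aligned}
 \br_{11}&=\alpha^0\br+\alpha^1\br_1+\alpha^3\br_{12}, &\quad
 \br_{112}&=\beta^1\br_1+\beta^2\br_2+\beta^3\br_{12},\\
 \br_{22}&=\gamma^0\br+\gamma^2\br_2+\gamma^3\br_{12}, &
 \br_{122}&=\delta^1\br_1+\delta^2\br_2+\delta^3\br_{12},
\end{aligned}
\end{equation}
where all coefficients other than $\alpha^1,\beta^3,\gamma^2,\delta^3$ are non-zero. A non-degenerate quadric through the four edges of the quadrilateral with vertices $\br,\br_1,\br_{12},\br_2$ has the form
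\begin{equation}\label{quadric}
 Q(s,t)=p\,\br_{12}+s\,\br_1+t\,\br_2+st\,\br,\qquad p\neq0.
\end{equation}
We call the lines $s=\mathrm{const}$ and $t=\mathrm{const}$ its $s$-generators and $t$-generators. The $s$-generators are those which are transversal to the edge $[\br_1,\br_{12}]$.

\begin{definition}\label{def:basic}
\quad
\begin{enumerate}[label=(\roman*)]
\item A set $\{Q\}$ of \emph{lattice Lie quadrics} consists of one quadric \eqref{quadric} for each quadrilateral, such that neighbouring quadrics have the same tangent plane at every point of their common edge (the $\mathcal{C}^1$ condition).
\item A \emph{shared generator} of two neighbouring quadrics is a line, other than the common edge, which lies on both.
\item Points $\bo\in Q$ and $\bo'\in Q'$ of neighbouring quadrics satisfy the \emph{tangency condition} if each lies in the tangent plane at the other.
\item An \emph{envelope} $\Omega$ of $\{Q\}$ consists of one point $\bo$ on each quadric, not on an edge of its quadrilateral, such that neighbouring points satisfy the tangency condition. An edge $[\bo,\bo']$ of $\Omega$ is said to be a shared generator if $\bo$ and $\bo'$ lie on the same shared generator.
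\end{enumerate}
\end{definition}

\begin{remark}
The exclusion of points on edges means that $s$ and $t$ are finite and non-zero. It is tacit in \cite{MS}, where the formulae for the tangency condition involve division by $s$ and $t$. Some such convention is needed, since otherwise $\bo=\br$ would be an envelope for every net.
\end{remark}

\subsection{A normal form at a vertex}

Consider the quadrics $Q,Q_1,Q_2,Q_{12}$ around the vertex $\br_{12}$, and take the plane $\Pi$ of the star of $\br_{12}$ as the plane at infinity. Specifically, we assign the affine coordinates $(x,y,w)$ to the point
\[
 \br+x\,\br_1+y\,\br_2+w\,\br_{12},
\]
so that $\br_{12}$ is the point at infinity of the $w$-axis. We set
\[
 a=-\frac{\beta^1}{\beta^2},\quad b=-\frac{\delta^2}{\delta^1},\quad
 \kappa=1-ab,\quad X=x+ay,\quad Y=y+bx
\]
and note that
\begin{equation}\label{inverse}
 X=\kappa x+aY,\qquad Y=\kappa y+bX.
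\end{equation}
By \eqref{frame}, the edges joining $\br_{12}$ to $\br_1,\br_2,\br_{112},\br_{122}$ are the lines at infinity of the level planes of $y,x,X,Y$ respectively. They are distinct, so $a$, $b$ and $\kappa$ are non-zero.

Each of the four quadrics contains two of these edges and therefore touches $\Pi$ at $\br_{12}$. Hence, the quadrics are the graphs $w=f,f_1,f_2,f_{12}$ of quadratic polynomials in $x,y$, whose quadratic parts are multiples of $xy$, $Xy$, $xY$, $XY$ respectively. By \eqref{quadric}, $f=pxy$. Subscripts on quantities defined by this chart only name the quadric concerned. The chart itself is not shifted.

\begin{theorem}\label{thm:normal}
After a translation of $(x,y)$ and the addition of a linear form in $x,y$ to $w$, the four quadrics are given by
\begin{equation}\label{normal}
\begin{aligned}
 f&=p\,xy+d, &\qquad f_1&=p\,Xy+d_1,\\
 f_2&=p\,xY+d_2, & f_{12}&=\frac{p}{\kappa}\,XY+d_{12},
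\end{aligned}
\end{equation}
where $d,d_1,d_2,d_{12}$ are constants and $X,Y$ are formed with the new $x,y$.
\end{theorem}

\begin{proof}
The plane $y=c$ contains the common edge of $Q$ and $Q_1$. It meets each of these quadrics in one further line, the graph of $f(\cdot,c)$ or $f_1(\cdot,c)$, and touches the quadric at the point at infinity of that line. By the $\mathcal{C}^1$ condition, the two lines are parallel. Hence, $f_1-f$ is a polynomial in $y$ alone. In the same way, $f_2-f$, $f_{12}-f_1$ and $f_{12}-f_2$ are polynomials in $x$, $X$ and $Y$ respectively. In view of \eqref{inverse}, this forces the quadratic parts to be those in \eqref{normal}.

In particular, $f_1-f=pay^2+\cdots$ and $f_2-f=pbx^2+\cdots$. Translate $x$ and $y$ so as to complete these two squares, and then subtract the linear part of $f$ from $w$. Now $f,f_1,f_2$ have no linear part. The linear part of $f_{12}$ is thus a multiple of both $X$ and $Y$, and so it vanishes.
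\end{proof}

The four paraboloids \eqref{normal} have the common axis $x=y=0$. We denote the alternating sum of their heights on this axis by
\[
 K=d-d_1-d_2+d_{12}.
\]
A rescaling of the homogeneous coordinates $\br$ multiplies $x,y,w$, and hence $K$, by non-zero constants. The condition $K=0$ is therefore independent of the gauge.

\subsection{Shared generators and discriminants}

The invariants in terms of which minimality is defined in \cite{MS} are
\begin{align*}
 D^1&=(\alpha^0\beta^3-\alpha^1\beta^2p)^2+4\alpha^0\alpha^3\beta^1\beta^2p,
 & T^1&=D^1/(\alpha^0\beta^2p)^2,\\
 D^2&=(\gamma^0\delta^3-\gamma^2\delta^1p)^2+4\gamma^0\gamma^3\delta^1\delta^2p,
 & T^2&=D^2/(\gamma^0\delta^1p)^2.
\end{align*}
The following lemma translates these into the normal form. The geometric arguments of the later sections involve only the normal form itself.

\begin{lemma}\label{lem:disc}
The invariants $T^1,T^2$ and their shifts $T^1_2,T^2_1$ are given by
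\begin{align*}
 p^2T^1&=4pa\,(d-d_1), & \kappa T^1_2&=4pa\,(d_2-d_{12}),\\
 p^2T^2&=4pb\,(d-d_2), & \kappa T^2_1&=4pb\,(d_1-d_{12}).
\end{align*}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first line. In the normal form,
\begin{equation}\label{diff}
 f_1-f=pa\,y^2+d_1-d,\qquad f_{12}-f_2=\frac{pa}{\kappa}\,Y^2+d_{12}-d_2.
\end{equation}
Since discriminants are unaffected by translations, we have to show that, in the original coordinates,
\[
 p^2T^1=\disc_y(f_1-f),\qquad T^1_2=\disc_Y(f_{12}-f_2).
\]

Write $f_1=pxy+pay^2+\rho y+\sigma$. The quadric $Q_1$ contains the edge $[\br_{11},\br_{112}]$, which passes through $(\alpha^1/\alpha^0,0,\alpha^3/\alpha^0)$ in the direction $(\beta^1,\beta^2,\beta^3)$. Hence, $\sigma=\alpha^3/\alpha^0$ and $\rho=\beta^3/\beta^2-p\alpha^1/\alpha^0$. This gives
\[
 \disc_y(f_1-f)=\rho^2-4pa\sigma=D^1/(\alpha^0\beta^2)^2=p^2T^1.
\]

In order to shift this identity, we free it from the chart. Let $B,B_1$ be symmetric bilinear forms defining $Q,Q_1$ such that the kernel of $\Phi=B-B_1$ contains the common edge. Such a pair is unique up to a common factor. In the homogeneous coordinates $z\br+x\br_1+y\br_2+w\br_{12}$, one such pair is obtained by polarising $zw-z^2f(x/z,y/z)$ and its counterpart for $f_1$. For this pair, $B(\br_1,\br_2)=-p$, so the identity just proved reads
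\begin{equation}\label{free}
 T^1=\frac{\Phi(\br,\br_2)^2-\Phi(\br,\br)\,\Phi(\br_2,\br_2)}{B(\br_1,\br_2)^2}.
\end{equation}
The right-hand side does not depend on the common factor. We may therefore shift \eqref{free} in the $n_2$ direction and evaluate it on the forms $B_2,B_{12}$ obtained from $f_2,f_{12}$ in the present chart. Their difference depends only on $(z,Y)$, which takes the values $(0,1)$ at $\br_2$ and $(\gamma^0,\gamma^2)$ at $\br_{22}$. The numerator thus becomes $(\gamma^0)^2\disc_Y(f_{12}-f_2)$, and the denominator becomes $B_2(\br_{12},\br_{22})^2=(\gamma^0)^2$.
\end{proof}

\begin{remark}\label{rem:shared}
By \eqref{diff}, the shared generators of $Q$ and $Q_1$ are the $s$-generators given by $pay^2=d-d_1$. There are at most two, and there is exactly one if and only if $D^1=0$. A shared generator is never an edge of either quadrilateral. Otherwise, it would pass through $\br_1$ or $\br_{12}$, and two consecutive edges of a coordinate polygon would be collinear. The same applies to $Q$ and $Q_2$, with $t$-generators and $D^2$.
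\end{remark}

\section{Discrete projective minimal surfaces}

\subsection{The tangency condition}

By \eqref{inverse} and \eqref{normal}, any two neighbouring quadrics have the form
\begin{equation}\label{pair}
 Q:\ w=\xi\eta+c,\qquad Q':\ w=(\xi+e\eta)\eta+c',\qquad e\neq0,
\end{equation}
where $\xi,\eta,e$ are as follows.
\[
\begin{array}{c|cccc}
 \text{pair} & \xi & \eta & \xi+e\eta & e\\ \hline
 Q,\ Q_1 & px & y & pX & pa\\
 Q_2,\ Q_{12} & px & Y & pX/\kappa & pa/\kappa\\
 Q,\ Q_2 & py & x & pY & pb\\
 Q_1,\ Q_{12} & py & X & pY/\kappa & pb/\kappa
\end{array}
\]
In the coordinates $(\xi,\eta,w)$, we write the finite points of $Q$ and $Q'$ as
\[
 \bo=(\lambda,\ \mu,\ \lambda\mu+c),\qquad
 \bo'=(\lambda'-e\mu',\ \mu',\ \lambda'\mu'+c').
\]
Then $\mu,\mu'$ label the generators transversal to the common edge, and $\lambda,\lambda'$ label those of the other family.

\begin{lemma}\label{lem:tangency}
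The points $\bo$ and $\bo'$ satisfy the tangency condition if and only if
\begin{equation}\label{tang}
 e\mu\mu'=c-c',\qquad (\lambda'-\lambda)(\mu'-\mu)=0.
\end{equation}
In this case, $[\bo,\bo']$ is a shared generator if and only if $\mu'=\mu$.
\end{lemma}

\begin{proof}
The tangent plane of $Q$ at $\bo$ is $w=\mu\xi+\lambda\eta-\lambda\mu+c$. It contains $\bo'$ if and only if
\[
 (\lambda'-\lambda)(\mu'-\mu)+(e\mu\mu'+c'-c)=0.
\]
Interchanging the two quadrics replaces $e$ by $-e$ and exchanges $c$ and $c'$. This preserves the first summand and reverses the sign of the second, so the tangency condition holds if and only if both vanish. The last assertion follows since the shared generators are given by $e\eta^2=c-c'$.
\end{proof}

If $\mu\neq0$ and $\bo$ is not on a shared generator then \eqref{tang} has the unique solution $\lambda'=\lambda$, $\mu'=(c-c')/e\mu$. We call this point $\bo'$ the \emph{image} of $\bo$.

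Now label the finite points of $Q,Q_1,Q_2,Q_{12}$ by their values of $(x,y)$, $(X,y)$, $(x,Y)$, $(X,Y)$ respectively, and denote these labels by $(u,v)$, $(u_1,v_1)$, $(u_2,v_2)$, $(u_{12},v_{12})$. On each quadric, the first label specifies a $t$-generator and the second an $s$-generator. For the four pairs in the table, the first equation in \eqref{tang} becomes
\begin{align}
 pa\,vv_1&=d-d_1, & pa\,v_2v_{12}&=\kappa(d_2-d_{12}),\label{vv}\\
 pb\,uu_2&=d-d_2, & pb\,u_1u_{12}&=\kappa(d_1-d_{12}),\label{uu}
\end{align}
and the equation $\lambda'=\lambda$ becomes, in the same order,
\begin{align}
 u_1&=u, & u_{12}&=\kappa u_2,\label{ut}\\
 v_2&=v, & v_{12}&=\kappa v_1.\label{vt}
\end{align}
Thus, the tangency condition always implies the relevant equation in \eqref{vv}, \eqref{uu}. It also implies the relevant equation in \eqref{ut}, \eqref{vt}, unless the two points lie on the same shared generator.

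\subsection{The closing condition}

\begin{theorem}\label{thm:closing}
Let $\bo$ be a generic point of $Q$, with images $\bo_1\in Q_1$ and $\bo_2\in Q_2$. Let $\bo_{12}$ and $\bo_{21}$ be the images on $Q_{12}$ of $\bo_1$ and $\bo_2$ respectively. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\bo_{12}$ and $\bo_{21}$ lie on the same $s$-generator.
\item $\bo_{12}$ and $\bo_{21}$ lie on the same $t$-generator.
\item $\bo_{12}=\bo_{21}$.
\item $K=0$.
\item $\kappa T^1_2=p^2T^1$.
\item $\kappa T^2_1=p^2T^2$.
\end{enumerate}
In particular, the closing condition (iii) is a single scalar constraint which does not depend on $\bo$.
\end{theorem}

\begin{proof}
The four images are defined as soon as $u$ and $v$ avoid $0$ and finitely many other values. By \eqref{vv}--\eqref{vt},
\begin{align*}
 (u_{12},v_{12})&=\frac{\kappa}{p}\left(\frac{d_1-d_{12}}{bu},\ \frac{d-d_1}{av}\right),\\
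 (u_{21},v_{21})&=\frac{\kappa}{p}\left(\frac{d-d_2}{bu},\ \frac{d_2-d_{12}}{av}\right).
\end{align*}
Hence, $v_{12}-v_{21}=\kappa K/(pav)$ and $u_{21}-u_{12}=\kappa K/(pbu)$, so that (i)--(iv) are equivalent. Finally, Lemma \ref{lem:disc} yields
\begin{equation}\label{EL}
 \kappa T^1_2-p^2T^1=-4paK,\qquad \kappa T^2_1-p^2T^2=-4pbK.
\end{equation}
\end{proof}

\begin{remark}
The gauge used in \cite{MS} is $(1-p^2)\beta^2\delta^1=\beta^1\delta^2$, that is, $p^2=\kappa$. In this gauge, (v) and (vi) are the discrete Euler-Lagrange equations $T^1_2=T^1$ and $T^2_1=T^2$. Eliminating $K$ from \eqref{EL} gives
\[
 \frac{\beta^1}{\beta^2}\,(T^2_1-T^2)=\frac{\delta^2}{\delta^1}\,(T^1_2-T^1),
\]
which is the identity obtained in \cite{MS} from the Gauss-Mainardi-Codazzi equations. The constraint is a genuine one, since changing $d_{12}$ in \eqref{normal} preserves the $\mathcal{C}^1$ condition and merely moves $\br_{1122}$ parallel to the axis.
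\end{remark}

The definition given in \cite{MS} may therefore be stated without a choice of gauge.

\begin{definition}
The net $\Sigma$ is \emph{discrete projective minimal}, with respect to a set $\{Q\}$ of lattice Lie quadrics, if $\kappa T^1_2=p^2T^1$ everywhere or, equivalently, $K=0$ at every vertex.
\end{definition}

\section{A classification of discrete PMQ surfaces}

We now pass from a single vertex to the whole lattice. Following \cite[Section 6]{MS}, hybrids of different types of surfaces are excluded. Accordingly, we call $\{Q\}$ \emph{homogeneous} if each of $D^1,D^2$ vanishes either identically or nowhere. We call an envelope \emph{homogeneous} if, in each lattice direction, either all or none of its edges are shared generators.

\begin{theorem}\label{thm:main}
Let $\{Q\}$ be a set of lattice Lie quadrics of a discrete asymptotic net $\Sigma$.
\begin{enumerate}[label=(\roman*)]
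\item If $\{Q\}$ has an envelope such that, in at least one lattice direction, no edge is a shared generator, then $\Sigma$ is discrete projective minimal.
\item Conversely, if $\Sigma$ is discrete projective minimal with respect to $\{Q\}$ and $\{Q\}$ is homogeneous, then there exists an envelope none of whose edges is a shared generator.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By symmetry, suppose that no edge in the $n_2$ direction is a shared generator. Then \eqref{vv} and \eqref{vt} hold at each vertex of $\Sigma$, and so
\[
 \kappa(d_2-d_{12})=pa\,v_2v_{12}=\kappa\,pa\,vv_1=\kappa(d-d_1).
\]
Hence, $K=0$.

(ii) For a pair of neighbours \eqref{pair}, we call the projective bijection $\lambda'=\lambda$ between generators the \emph{transfer}. We call two transversal generators \emph{conjugate} if $e\mu\mu'=c-c'$, with the homogeneous form of this equation understood for infinite labels. If the discriminant $D^i$ of the pair is non-zero then conjugacy is a projective bijection. If it is zero then conjugacy means that at least one of the two generators is the shared generator. Neither notion depends on which end of the common edge is used for the chart. Indeed, the two bijections are determined by the images of generic points, and such an image is the only point off the edges which satisfies the tangency condition.

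Since $K=0$, the substitution \eqref{vt} turns the second equation in \eqref{vv} into the first. In other words:
\begin{quote}
$(*)$ \ Transfer in the $n_2$ direction preserves the conjugacy of $s$-generators on quadrics adjacent in the $n_1$ direction. If $D^1=0$ then it also maps their shared generator to the shared generator of the next pair.
\end{quote}

We choose an $s$-generator on each quadric of the row $n_2=0$ and transfer it to all quadrics of its column. Call a choice \emph{exceptional} if it produces, somewhere in the column, an edge or a shared generator. Each quadric of the row has only countably many exceptional $s$-generators.

If $D^1$ vanishes nowhere then an initial generator determines a sequence of successively conjugate generators along the row. For all but countably many initial generators, no member of this sequence is exceptional, and we fix such a sequence.

If $D^1$ vanishes identically, we start with a non-exceptional generator and move along the row in both directions by the following rule. If the current generator is shared with the next quadric, choose any non-exceptional generator on the next quadric. Otherwise, choose the generator which the two quadrics share. Exactly one of any two consecutive choices is then the shared generator of the pair, and by $(*)$ this remains true in every row.

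In either case, by $(*)$ and Remark \ref{rem:shared}, every quadric now carries an $s$-generator which is not an edge. These generators are conjugate and distinct for neighbours in the $n_1$ direction, and are related by transfer for neighbours in the $n_2$ direction. Choose $t$-generators in the same way, with the two directions interchanged, and let $\bo$ be the intersection of the two generators chosen on each quadric. Any two neighbouring points then satisfy $e\mu\mu'=c-c'$, $\lambda'=\lambda$ and $\mu'\neq\mu$. By Lemma \ref{lem:tangency}, they form the required envelope.
\end{proof}

\begin{remark}
Part (ii) does not need the hypothesis of \cite[Theorem 7.1]{MS} that one of $D^1,D^2$ be non-zero. It thus includes the discrete Demoulin surfaces $D^1=D^2=0$, whose envelopes are discussed separately in \cite[Section 9]{MS}. If $D^1$ and $D^2$ vanish nowhere then the initial vertex may be any point outside countably many generators, which gives the two-parameter family of envelopes found in \cite{MS}.
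\end{remark}

\begin{remark}
For a minimal net whose quadrics are not homogeneous, the same construction works provided that vertices of $\Omega$ are allowed to fall on edges of $\Sigma$. Every generator has at least one conjugate, so conjugate sequences always exist, and $(*)$ still holds. The tangency condition extends to infinite labels by continuity. If, say, $D^2$ vanishes nowhere then the $t$-generators may be chosen as in the proof, and no edge of $\Omega$ in the $n_2$ direction is a shared generator.
\end{remark}

\begin{definition}[\cite{MS}]
A discrete asymptotic net with lattice Lie quadrics $\{Q\}$ is a \emph{discrete PMQ surface} if $\{Q\}$ has a homogeneous envelope. It is a \emph{discrete Q surface} if $\{Q\}$ has an envelope all of whose edges are shared generators.
\end{definition}

In the latter case, the two edges in the same direction at a vertex $\bo$ lie on the same generator through $\bo$. The coordinate polygons of the envelope are therefore straight lines.

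\begin{corollary}\label{cor:pmq}
Every discrete PMQ surface is a discrete projective minimal surface or a discrete Q surface. Conversely, every discrete Q surface, and every discrete projective minimal surface with homogeneous lattice Lie quadrics, is a discrete PMQ surface.
\end{corollary}

\begin{proof}
If all edges of a homogeneous envelope are shared generators then $\Sigma$ is a discrete Q surface. Otherwise, there is a lattice direction in which no edge is a shared generator, and Theorem \ref{thm:main}(i) applies. The converse holds by definition for discrete Q surfaces and by Theorem \ref{thm:main}(ii) for discrete projective minimal surfaces.
\end{proof}

\end{document}
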